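# Ehrhart coefficients as symplectic Hecke eigenfunctions: a one-column proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfes, Maglione and Voll proved that the $\ell$th Ehrhart coefficient of a lattice polytope in $\mathbb R^{2n}$ is an eigenfunction of the spherical Hecke algebra of $\mathrm{GSp}_{2n}(\mathbb Q_p)$. The eigenvalues are integer polynomials in $p$, independent of the polytope, and the Satake parameters are $(p^\ell,p,\dots,p^{n-1},p^{n-\ell})$. Their proof computes the eigenvalues and the Satake images of the generators separately and compares them. We give a short proof that needs neither computation. Inside a Hecke sum, each matrix may be replaced by the greatest common divisor of its $n$th column. The resulting eigenvalue equals the Satake transform term by term.

## 1. The theorem

### Notation

Let $p$ be a prime. Let $V=\mathbb Q_p^{2n}$ be the space of column vectors, with its standard alternating form $\langle\,,\rangle$ and symplectic basis $e_1,\dots,e_n,f_1,\dots,f_n$. Put
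$$L=\mathbb Z_p^{2n},\qquad \Gamma=\mathrm{GSp}_{2n}(\mathbb Z_p),\qquad G^+=\mathrm{GSp}_{2n}(\mathbb Q_p)\cap \mathrm{Mat}_{2n}(\mathbb Z_p).$$

A *type* is a sequence of integers $\lambda=(\lambda_1\ge\dots\ge\lambda_{2n}\ge0)$ such that $m=\lambda_i+\lambda_{2n+1-i}$ does not depend on $i$. Let $T_\lambda$ be the set of $h\in G^+$ with elementary divisors $p^{\lambda_1},\dots,p^{\lambda_{2n}}$. The classical symplectic elementary divisor theorem [An, §3.3] says that the $T_\lambda$ are exactly the $\Gamma$-double cosets in $G^+$. They form a basis of the Hecke algebra. Its usual generators $T(p,0)$ and $T(p^2,k)$, for $1\le k\le n$, have types
$$(1^n,0^n)\qquad\text{and}\qquad(2^{n-k},1^{2k},0^{n-k}).$$
Throughout, $\sum_h$ runs over representatives of the finitely many cosets $\Gamma h\subseteq T_\lambda$.

**Ehrhart coefficients.** Let $P\subset\mathbb R^{2n}$ be a polytope with vertices in $\mathbb Z^{2n}$. For $g\in G^+$ and integers $t\ge1$, put
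$$E_g(t)=\#\{x\in tP\cap\mathbb Z[1/p]^{2n} : gx\in L\}.$$
This counts the points of $tP$ in the lattice $\mathbb Z[1/p]^{2n}\cap g^{-1}L$, which contains $\mathbb Z^{2n}$ with finite index. By Ehrhart's theorem [Eh], $E_g$ is a polynomial in $t$. It depends only on the coset $\Gamma g$. If $g$ is an integer matrix whose determinant is a power of $p$, then $E_g$ is the ordinary Ehrhart polynomial of $gP$.

Let $\mathscr E_{\ell,P}(\Gamma g)$ be the coefficient of $t^\ell$ in $E_g$. The Hecke action of [AMV1], with cosets written as in [AMV2], is
$$(T_\lambda\mathscr E_{\ell,P})(\Gamma g)=\sum_h\mathscr E_{\ell,P}(\Gamma hg).$$

**The Satake map.** We recall its definition in Andrianov's normalization [An, §3.3], which is the one used in [AMV1, AMV2]. Each coset $\Gamma h\subseteq T_\lambda$ has a representative
$$h=\begin{pmatrix}p^m(D^{\mathrm t})^{-1}&B\\0&D\end{pmatrix},\qquad D\text{ upper triangular with diagonal }p^{d_1},\dots,p^{d_n}.\tag{1}$$
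In terms of these representatives,
$$\Omega(T_\lambda)(x_0,\dots,x_n)=\sum_h x_0^{m}\prod_{i=1}^n(p^{-i}x_i)^{d_i}.\tag{2}$$

### Statement

For $h\in G^+$, let $p^{a(h)}$ be the greatest common divisor of the $n$th column of $h$. That is, $he_n\in p^{a(h)}L\setminus p^{a(h)+1}L$. The integer $a(h)\ge0$ depends only on $\Gamma h$.

**Theorem.** *Let $n\ge1$, let $\lambda$ be a type, and let $0\le\ell\le 2n$. For a prime $p$, put*
$$\nu_{\lambda,\ell}(p)=\sum_h p^{\ell\,a(h)}.$$

*(a) For every lattice polytope $P$, we have $T_\lambda\mathscr E_{\ell,P}=\nu_{\lambda,\ell}(p)\,\mathscr E_{\ell,P}$.*

*(b) We have $\nu_{\lambda,\ell}(p)=\Omega(T_\lambda)(p^\ell,p,p^2,\dots,p^{n-1},p^{n-\ell})$.*

*(c) There is a polynomial $A_\lambda\in\mathbb Z[q,z]$, depending only on $\lambda$, such that $\nu_{\lambda,\ell}(p)=A_\lambda(p,p^\ell)$ for all $p$ and $\ell$.*

For the $n+1$ generators, this is the main theorem (Theorem A) of [AMV1].

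## 2. Earlier work and what is new

Gunnells and Rodriguez Villegas [GRV] proved the eigenfunction property for $\mathrm{GL}_n$ by counting how many lattices in a Hecke sum contain a given point. The symplectic theorem was announced in [AMV1]. The only proof I know of is in [AMV2, §3], and it has two stages.

1. The eigenvalues of the generators are computed, with separate cases $k=0$, $0<k<n$ and $k=n$. This uses Krieg's formulas [Kr] for the numbers of cosets, Birkhoff's formula for the number of subgroups of a finite abelian $p$-group, and a count of Lagrangian subspaces.

2. These eigenvalues are matched with the values, at the proposed parameters, of the explicit Satake images of the generators. For $T(p^2,k)$ the image is a double sum. Its terms involve the numbers of symmetric matrices of given rank over $\mathbb F_p$, and generating polynomials of lattices with given elementary divisors.

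The contribution here is a simpler proof. Parts (a) and (b) need no enumeration, no generators and no case distinction. The Satake parameters are read off from the definition (2), so the second stage disappears. Part (c) follows from one recursion in $n$, which also gives an explicit eigenvalue for every double coset.

None of the formulas listed in 1 and 2 is used, nor any result of [AMV1, AMV2, GRV]. Beyond the classical facts needed in §1 to state the theorem, we use only symplectic Gram–Schmidt:

> **(GS)** In a $\mathbb Z_p$-lattice with a unimodular alternating form, two vectors with pairing $1$ span an orthogonal direct summand. By induction, every primitive vector belongs to a symplectic basis. In particular, $\Gamma$ is transitive on $L\setminus pL$.

Some of the ideas have clear antecedents. Counting points with multiplicity comes from [GRV]. The double count (5) below is a variant of one made for the generators in [AMV2, §3.1]. Transitivity on primitive vectors is also what identifies symplectic Siegel transforms with incomplete Eisenstein series; see [KY]. Reading an eigenvalue from triangular representatives is the usual mechanism in the theory of spherical functions [Sa].

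## 3. Proof of the theorem

Write $\mathbf 1_L$ for the indicator function of $L$.

**Lemma.** *For every $x\in V$,*
$$\sum_h\mathbf 1_L(hx)=\sum_h\mathbf 1_L\big(p^{a(h)}x\big).\tag{3}$$

*Proof.* Replace $x$ by $\gamma x$ with $\gamma\in\Gamma$. The left side is unchanged, because right multiplication by $\gamma$ permutes the cosets $\Gamma h\subseteq T_\lambda$. The right side is unchanged, because $\gamma L=L$. By (GS) we may therefore assume that $x$ is a scalar multiple of $e_n$. Then the two sides agree term by term, by the definition of $a(h)$. ∎

### Proof of (a)

Apply (3) to $gx$ and sum over $x\in tP\cap\mathbb Z[1/p]^{2n}$. Only finitely many terms are nonzero. The substitution $y=p^ax$ shows that $E_{p^ag}(t)=E_g(p^at)$, so we obtain
$$\sum_hE_{hg}(t)=\sum_hE_g\big(p^{a(h)}t\big).$$
Comparing coefficients of $t^\ell$ gives (a). ∎

### Proof of (b)

Take $h$ as in (1). Its upper left block is lower triangular, so $he_n=p^{m-d_n}e_n$ and $a(h)=m-d_n$. At the given parameters,
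$$x_0=p^\ell,\qquad p^{-i}x_i=1\ \ (1\le i<n),\qquad p^{-n}x_n=p^{-\ell}.$$
The term of $h$ in (2) is therefore $p^{\ell m}p^{-\ell d_n}=p^{\ell a(h)}$. ∎

### Proof of (c)

Let $\mathcal L_\lambda$ be the set of $\mathbb Z_p$-lattices $\Lambda\supseteq L$ that are unimodular for the form $p^m\langle\,,\rangle$ and satisfy $\Lambda/L\cong\bigoplus_i\mathbb Z/p^{\lambda_i}$. The map $\Gamma h\mapsto h^{-1}L$ is a bijection from the cosets in $T_\lambda$ to $\mathcal L_\lambda$. It is onto because, by (GS), each such $\Lambda$ has a symplectic basis for $p^m\langle\,,\rangle$.

Put $N_\lambda=\#\mathcal L_\lambda$. For $j\ge0$, put
$$b_j=\#\{\Gamma h\subseteq T_\lambda: a(h)\ge j\}=\#\{\Lambda\in\mathcal L_\lambda: p^{-j}e_n\in\Lambda\}.$$
Then $b_0=N_\lambda$, $b_j=0$ for $j>\lambda_1$, and
$$\sum_hz^{a(h)}=b_0+\sum_{j=1}^{\lambda_1}b_j\,(z^j-z^{j-1}).\tag{4}$$
It suffices to show that each $b_j$ is an integer polynomial in $p$.

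**A double count.** By (3), each element of order $p^j$ in $V/L$ lies in exactly $b_j$ of the groups $\Lambda/L$. The number of elements killed by $p^j$ is $p^{2nj}$ in $V/L$. In $\Lambda/L$ it is $p^{s_j}$, where $s_j=\sum_i\min(\lambda_i,j)$. Counting pairs consisting of a lattice $\Lambda\in\mathcal L_\lambda$ and an element of order $p^j$ in $\Lambda/L$ gives
$$b_j=N_\lambda\,\rho_j(p),\qquad\text{where}\quad\rho_0=1,\quad\rho_j(q)=\frac{q^{s_j}-q^{s_{j-1}}}{q^{2nj}-q^{2n(j-1)}}\quad(1\le j\le\lambda_1).\tag{5}$$

**Splitting off a plane.** Let $\lambda^-=(\lambda_2,\dots,\lambda_{2n-1})$, and put $N_\varnothing=1$. We claim that
$$b_{\lambda_1}=N_{\lambda^-}.\tag{6}$$
Every $\Lambda\in\mathcal L_\lambda$ contains $p^{-\lambda_{2n}}L$, since all $\lambda_i\ge\lambda_{2n}$. So $\Lambda$ contains $p^{-\lambda_1}e_n$ if and only if it contains
$$H=\mathbb Z_p\,p^{-\lambda_1}e_n\oplus\mathbb Z_p\,p^{-\lambda_{2n}}f_n.$$
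The two generators of $H$ have pairing $1$ under $p^m\langle\,,\rangle$. By (GS), such a $\Lambda$ equals $H\oplus\Lambda'$, where $\Lambda'=\Lambda\cap V'$ and $V'=\{e_n,f_n\}^\perp$. The lattice $\Lambda'$ is unimodular for $p^m\langle\,,\rangle$ and contains $L'=L\cap V'$. Moreover,
$$\Lambda/L\cong\mathbb Z/p^{\lambda_1}\oplus\mathbb Z/p^{\lambda_{2n}}\oplus\Lambda'/L'.$$
Hence $\Lambda'\in\mathcal L_{\lambda^-}$. Conversely, $H\oplus\Lambda'\in\mathcal L_\lambda$ for every $\Lambda'\in\mathcal L_{\lambda^-}$. This proves (6).

**Conclusion.** By (5) and (6),
$$N_\lambda=N_{\lambda^-}/\rho_{\lambda_1}(p).\tag{7}$$
Each $\rho_j$ is a quotient of monic integer polynomials. By induction on $n$, for $0\le j\le\lambda_1$ we therefore have $b_j=F(p)/G(p)$, with monic $F,G\in\mathbb Z[q]$ independent of $p$.

Write $F=QG+R$ in $\mathbb Z[q]$ with $\deg R<\deg G$. Then $R(p)/G(p)=b_j-Q(p)$ is an integer, and it tends to $0$ as $p\to\infty$. So $R$ vanishes at all large primes, and $R=0$. Thus $b_j=Q(p)$ for all $p$, and (4) gives $A_\lambda$. ∎

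This completes the proof of the theorem.

## 4. The eigenvalues of the generators

The version of the theorem in [AMV2] also gives the eigenvalues of the generators explicitly, together with a symmetry under $\ell\mapsto2n-\ell$. Both follow from (4)–(7). Write $A_{n,k}$ and $N_{n,k}$ for the polynomials $A_\lambda$ and $N_\lambda$ of the $k$th generator, $0\le k\le n$. Put $N_{0,0}=1$ and $N_{n-1,n}=0$.

**Corollary.** *For $1\le k\le n$,*
$$A_{n,0}=N_{n-1,0}\,(z+q^n),\qquad A_{n,k}=N_{n,k}\,z+N_{n-1,k}\,(z-1)(z-q^{2n}),$$
*where*
$$N_{n,0}=\prod_{i=1}^n(1+q^i),\qquad N_{n,k}=\prod_{i=1}^{n-k}q^i\,\frac{q^{2k+2i}-1}{q^i-1}.$$
*Replacing $\ell$ by $2n-\ell$ multiplies the eigenvalue of $T(p,0)$ by $p^{n-\ell}$, and that of $T(p^2,k)$ by $p^{2(n-\ell)}$.*

*Proof.* For $T(p,0)$ we have $\rho_1=1/(1+q^n)$, and (4), (6) and (7) give both formulas. For $k=n$ the only coset is that of $pI$, so $N_{n,n}=1$ and $A_{n,n}=z$.

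For $0<k<n$ we have $s_1=n+k$ and $s_2=2n$, so
$$\rho_2=\frac{q^{n-k}-1}{q^{n-k}(q^{2n}-1)},\qquad 1-\rho_1=q^{2n}\rho_2.$$
Now (7) gives the product for $N_{n,k}$. The polynomial (4) is quadratic in $z$. Its leading coefficient is $b_2=N_{n-1,k}$, its constant term is $b_0-b_1=q^{2n}N_{n-1,k}$, and its value at $z=1$ is $N_{n,k}$. These three data determine it.

Finally, the substitution $z\mapsto q^{2n}/z$ multiplies $A_{n,0}$ by $q^n/z$ and $A_{n,k}$ by $(q^n/z)^2$. ∎

For example, $A_{2,1}=z^2+(q^3+q^2+q-1)z+q^4$. At $q=z=p$ this is $2p^4+p^3+2p^2-p$, in agreement with Table 1 of [AMV1].

## Appendix. The functional equation

The paper [AMV1] has a second, logically independent result, its Theorem C, which implies a conjecture of Vankov. It was proved by $p$-adic integration, and generalized, in [MV]. Adin and Bauer [AB] gave an elementary proof of a further generalization. We record a short derivation of Theorem C itself, in the manner of Igusa [Ig]. Unlike §3, it uses a substantial textbook result, Macdonald's formula. Nothing above depends on this appendix.

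For a finite-index sublattice $M\le\mathbb Z_p^n$, let $\kappa=(\kappa_1\ge\dots\ge\kappa_n)$ be the partition with $\mathbb Z_p^n/M\cong\bigoplus_i\mathbb Z/p^{\kappa_i}$. Put $\mu_i=\kappa_i-\kappa_{i+1}$, where $\kappa_{n+1}=0$. Let $p^{\delta_1},\dots,p^{\delta_n}$ be the diagonal of an upper triangular matrix whose rows generate $M$. The Hermite–Smith series is $\mathrm{HS}=\sum_MX^\mu Y^\delta$.

**Proposition** ([AMV1, Theorem C]). *$\mathrm{HS}$ is a rational function of $p,X,Y$. Inverting all these variables multiplies it by $(-1)^np^{\binom n2}X_nY_1\cdots Y_n$.*

*Proof.* Put
$$\tau=p^{-1},\qquad y_i=p^iY_i,\qquad U_i=p^{-\binom{i+1}2}X_i\,y_1\cdots y_i,\qquad c=\frac1{[n]_\tau!}\prod_{i<j}\frac{y_i-\tau y_j}{y_i-y_j}.$$
Let $S_n$ act by permuting the $y_i$. Macdonald's formula [Mac, V (3.3) and III (2.1)] states that
$$\sum_{M:\ \kappa(M)=\kappa}Y^{\delta}=p^{-\sum_i i\kappa_i}\,C_\kappa(\tau)\sum_{w\in S_n}w(c\,y^\kappa).$$
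Here $C_\kappa(\tau)$ is the $\tau$-multinomial coefficient of the multiplicities of the parts of $\kappa$, zero parts included. It equals $\sum_u\tau^{\mathrm{inv}(u)}$, summed over the $u\in S_n$ whose descent set lies in $\{i:\mu_i>0\}$; see [St, §§1.7, 2.2].

Multiplying by $X^\mu$ and summing the geometric series over $\mu\in\mathbb Z_{\ge0}^n$ gives
$$\mathrm{HS}=\sum_{w\in S_n}w(c\,I),\qquad I=\frac{\sum_{u\in S_n}\tau^{\mathrm{inv}(u)}\prod_{i\in\mathrm{Des}(u)}U_i}{\prod_{i=1}^n(1-U_i)}.$$
This proves rationality.

Inverting $p,X,Y$ inverts $\tau$, the $y_i$ and the $U_i$. It fixes $c$, because the product and $[n]_\tau!$ each acquire the factor $\tau^{-\binom n2}$. The involution $u(i)\mapsto n+1-u(i)$ complements the descent set and sends $\mathrm{inv}(u)$ to $\binom n2-\mathrm{inv}(u)$. Hence inversion multiplies $I$ by $(-1)^n\tau^{-\binom n2}U_n$. Since $U_n=X_nY_1\cdots Y_n$ is fixed by $S_n$, the claim follows. ∎
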